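\documentclass[10pt, reqno]{amsart}
\usepackage{euscript,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cM}{\EuScript{M}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\EFix}{{\rm EFix}}
\newcommand{\card}{{\rm card}\,}

\title[Pressure via expanding periodic orbits]{A short proof of the formula for
the pressure via expanding periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a compact locally maximal invariant set of a
$C^{1+\varepsilon}$ map, which may be non-invertible and may have an arbitrary
critical set. Gelfert and Wolf showed that, for potentials whose pressure is
approached by measures with Lyapunov exponents bounded below by a positive
constant, the topological pressure is determined by the uniformly expanding
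periodic orbits in $\Lambda$. We give a short direct proof which uses neither
Pesin theory nor a horseshoe theorem. The periodic orbits are obtained from the
record times of a single Birkhoff sum, which controls both the size and the
contraction of inverse branches.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Periodic orbits are the simplest invariant objects of a dynamical system, and it
is natural to ask how much of its complexity they detect. For uniformly
hyperbolic systems they determine the entropy and the pressure; this goes back to
Bowen~\cite{Bow}. Beyond uniform hyperbolicity the basic tool is the method of
Katok~\cite{Kat}, which produces periodic orbits and horseshoes from a hyperbolic
measure by means of Pesin theory.

Gelfert and Wolf~\cite[Theorem~1]{GW} obtained a periodic orbit formula for the
pressure of non-uniformly expanding maps. They deduce it from the thermodynamic
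formalism of uniformly expanding sets and from a horseshoe theorem for
non-invertible maps, and the difficulty lies in the latter. Versions of that
theorem are proved by Chung~\cite{Chu}, Gelfert~\cite{Gel}, and
Yang~\cite{Yan}; see~\cite[Chapter~11]{PU} for the holomorphic case. The proof
closest to our setting is the one in~\cite{Gel}. It passes to the natural
extension, establishes slow recurrence to the critical set, introduces Lyapunov
norms and tempered radii, and constructs local unstable manifolds of uniform size
over a set to which orbits return in a controlled way. Periodic points can also
be found by means of the hyperbolic times of~\cite{ABV,Pin}, which rest on the
lemma of Pliss~\cite{Pli}. This is done by Oliveira~\cite{Oli} for maps with a
non-flat critical set and by Dai~\cite{Dai} for local diffeomorphisms. Neither
restriction is made in~\cite{GW}.

\subsection{Statement of the results}
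Let $f\colon M\to M$ be a $C^{1+\varepsilon}$ map and let $\Lambda$ be a compact
locally maximal invariant set. We give a new proof of the theorem of Gelfert and
Wolf in its full generality (Theorem~\ref{main} below): for every potential
$\varphi$ in their class $C^f(\Lambda,\bR)$ and every
$\alpha\in(0,\delta(\varphi)]$,
\[
P_{\rm top}(\varphi)=\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac1n\log
\sum_{x\in\EFix(f^n,\alpha,\ell)}\exp S_n\varphi(x).
\]
Here $\EFix(f^n,\alpha,\ell)$ consists of the fixed points of $f^n$ along whose
orbits $f$ expands at the rate $\alpha$, up to the factor $\ell$.

The simplification comes from the following observation. Near the critical set
an inverse branch is defined only on a small ball, and we record this defect as
an additional loss of contraction. For an iterate $g=f^N$ and a fixed radius $r$
this gives \emph{one} function $\psi$ such that the inverse branch of $g$ at $x$
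is defined on a ball of radius $re^{\psi(x)}$ and has Lipschitz constant
$e^{-\psi(x)}$. By monotone convergence, the modification changes the integral
arbitrarily little when $r$ is small. Whenever the Birkhoff sum of $\psi$ reaches
a new maximum, the branches can be composed on a ball of radius $r$. This
replaces all of the constructions from~\cite{Gel} listed above. No frequency of
good times is needed, so the Pliss lemma is not used either. From ergodic theory
we quote only the theorems of Birkhoff and Oseledets and the Brin--Katok entropy
formula, the last of which takes the place of Katok's entropy formula
in~\cite{Gel}.

The other ideas in the proof are known. Closing up arbitrary concatenations of
separated orbit segments which return to one small ball is Katok's
scheme~\cite{Kat}, as adapted to inverse branches in~\cite{PU,Gel}. Our record
times are hyperbolic times in the spirit of~\cite{ABV} for the modified function
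$\psi$, and a high iterate is used in a similar way in~\cite{Oli,Dai}. The
determinant argument in Lemma~\ref{lem:int} appears in the proof
of~\cite[Theorem~3]{Gel}. Selecting a common length from a divergent series is a
familiar covering argument (compare~\cite{MW}).

Section~\ref{sec:2} fixes the notation and collects the facts that we need from
ergodic theory. The inverse branches are constructed in Section~\ref{sec:3}, and
in Section~\ref{sec:4} we count periodic points and prove the theorem.

\section{Notions from smooth ergodic theory}\label{sec:2}

Throughout, $M$ is a smooth Riemannian manifold with distance $d$ and open balls
$B(x,r)$, and $f\colon M\to M$ is of class $C^{1+\varepsilon}$, where
$0<\varepsilon\le1$. The set $\Lambda$ is compact and invariant, and
$\Lambda=\bigcap_{n\in\bZ}f^n(U)$ for some open neighborhood $U$ of $\Lambda$. In
particular,
\begin{equation}\label{locmax}
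\text{every periodic orbit contained in $U$ is contained in $\Lambda$.}
\end{equation}
We put $L=\max\{1,\max_\Lambda\lVert df\rVert\}$. For a linear map $A$ let
$m(A)=\min_{|v|=1}|Av|$. Thus $m(AB)\ge m(A)m(B)$, and
$m(A)=\lVert A^{-1}\rVert^{-1}$ if $A$ is invertible.

Write $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$ and
$d_n(x,y)=\max_{0\le i<n}d(f^i(x),f^i(y))$. A set is
\emph{$(n,\rho)$-separated} if $d_n(x,y)>\rho$ for any two of its distinct
points. The \emph{topological pressure} of $\varphi\in C(\Lambda,\bR)$ is
\[
P_{\rm top}(\varphi)=\lim_{\rho\to0}\limsup_{n\to\infty}\frac1n\log
\sup_F\sum_{x\in F}\exp S_n\varphi(x),
\]
where $F$ runs through the $(n,\rho)$-separated subsets of $\Lambda$
(see~\cite{Wal}). For $\alpha>0$ and $\ell,n\in\bN$ let
$\EFix(f^n,\alpha,\ell)$ be the set of $x\in\Lambda$ with $f^n(x)=x$ and%
\footnote{The displayed definition of this set in~\cite{GW} has $df^{-k}$ in
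place of $df^k$. The formulas preceding it show that this is a misprint.}
\begin{equation}\label{efix}
m\big(df^j(f^i(x))\big)\ge\frac1\ell\,e^{j\alpha}
\quad\text{for all }i\ge0\text{ and }j\ge1.
\end{equation}
With the convention $\log0=-\infty$, set
\[
P_{\rm EP}(\varphi,\alpha,\ell)=\limsup_{n\to\infty}\frac1n\log
\sum_{x\in\EFix(f^n,\alpha,\ell)}\exp S_n\varphi(x).
\]
This quantity is non-decreasing in $\ell$.

Let $\cM$ be the set of invariant Borel probability measures on $\Lambda$ and
$\cM_{\rm E}$ the set of ergodic ones. Their entropies are finite because $f$ is
$C^1$. For $\mu\in\cM_{\rm E}$ the Oseledets theorem, in its form for
non-invertible matrices~\cite[Theorem~1.6]{Rue}, states that the logarithms of
the singular values of $df^n(x)$, divided by $n$, converge for $\mu$-almost every
$x$ to the Lyapunov exponents of $\mu$. We denote the smallest exponent by
$\chi(\mu)$ and put $\cM_{\rm E}^+=\{\mu\in\cM_{\rm E}\colon\chi(\mu)>0\}$.

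\begin{lemma}\label{lem:int}
If $\mu\in\cM_{\rm E}^+$, then $\log m(df^n)$ is $\mu$-integrable for every $n$,
and
\[
\liminf_{n\to\infty}\frac1n\int\log m(df^n)\,d\mu\ge\chi(\mu).
\]
\end{lemma}

\begin{proof}
The function $\log\lvert\det df\rvert$ is bounded above, and its Birkhoff
averages converge almost everywhere to the sum of the exponents, which is finite.
By the Birkhoff theorem it is integrable. Since
$L^{1-\dim M}\lvert\det df\rvert\le m(df)\le L$, so is $u=\log m(df)$. Now
$S_nu\le\log m(df^n)\le n\log L$ gives the first claim. For the second, apply
Fatou's lemma to the non-negative functions $\frac1n(\log m(df^n)-S_nu)$, which
converge almost everywhere to $\chi(\mu)-\int u\,d\mu$.
\end{proof}

Let $B_n(x,\rho)=\{y\in\Lambda\colon d_n(x,y)\le\rho\}$, and for
$\mu\in\cM_{\rm E}$ let
\[
\underline h(x,\rho)=\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\rho)).
\]
The Brin--Katok formula~\cite{BK}, valid for ergodic measures of finite entropy
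of any continuous map of a compact metric space, states that
$\underline h(x,\rho)$ increases to $h_\mu(f)$ as $\rho\to0$, for $\mu$-almost
every $x$. Since $B_{n+1}(x,\rho)\subset f^{-1}B_n(f(x),\rho)$, we have
$\underline h(f(x),\rho)\le\underline h(x,\rho)$, so that
$\underline h(\cdot,\rho)$ is almost everywhere constant by ergodicity. Hence,
given $\eta>0$, for every sufficiently small $\rho$ and $\mu$-almost every $x$,
\begin{equation}\label{bk}
\mu(B_n(x,\rho))\le e^{-n(h_\mu(f)-\eta)}\quad\text{for all large }n.
\end{equation}

\section{Inverse branches and record times}\label{sec:3}

Let $g$ be an iterate of $f$. An \emph{inverse branch of $g$ at $x$} is a $C^1$
map $\xi$ from a ball $B(g(x),t)$ to $M$ with $g\circ\xi={\rm id}$ and
$\xi(g(x))=x$. We call $t$ its \emph{radius}. If $\xi$ is $\lambda$-Lipschitz,
then $m(dg)\ge1/\lambda$ on the image of $\xi$, because
$dg(\xi(y))=d\xi(y)^{-1}$.

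We begin with the inverse function theorem with explicit constants.

\begin{lemma}\label{lem:ift}
For every iterate $g$ of $f$ there is $c>0$ such that the following holds for
all $x\in\Lambda$ with $a=m(dg(x))>0$.
\begin{itemize}
\item[(a)] If $d(x,y)\le c\,a^{1/\varepsilon}$, then
$d(g(x),g(y))\ge\frac a2\,d(x,y)$.
\item[(b)] There is an $\frac8a$-Lipschitz inverse branch $\xi_x$ of $g$ at $x$
of radius $c\,a^{1+1/\varepsilon}$.
\end{itemize}
\end{lemma}

\begin{proof}
By compactness there are $0<s_0<s_1$ and $C>0$ such that, for all $x\in\Lambda$,
the map $\exp_x$ is a $2$-bi-Lipschitz diffeomorphism of $\{|v|<s_1\}$ onto
$B(x,s_1)$, and $G=\exp_{g(x)}^{-1}\circ\,g\circ\exp_x$ is defined on
$\{|v|\le s_0\}$ and satisfies
$\lVert dG(v)-A\rVert\le C|v|^\varepsilon$ there, where $A=dg(x)$. Put
$c=\frac12(2C)^{-1/\varepsilon}$ and $s=2c\,a^{1/\varepsilon}$. As $a$ is bounded
on $\Lambda$, we may enlarge $C$ so that always $s\le s_0$ and $as/2\le s_0$.

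On $\{|v|\le s\}$ we have $\lVert dG-A\rVert\le a/2$. Hence $dG$ is invertible
there and $|G(v)-G(v')|\ge\frac a2|v-v'|$. Taking $v'=0$ gives (a). If
$|w|<as/2$, then $v\mapsto A^{-1}\big(w-(G-A)(v)\big)$ is a
$\frac12$-contraction of $\{|v|\le s\}$ into its interior, and its fixed point
$H(w)$ solves $G(H(w))=w$. The map $H$ fixes $0$, is $\frac2a$-Lipschitz, and is
$C^1$ by the inverse function theorem. Take
$\xi_x=\exp_x\circ H\circ\exp_{g(x)}^{-1}$.
\end{proof}

Given $g$ and a function $\psi\colon\Lambda\to[-\infty,\infty)$, write
$\Psi_n=\sum_{j=0}^{n-1}\psi\circ g^j$ and $\Psi_0=0$. We call $n\ge1$ a
\emph{record time} for $x$ if
\[
\Psi_n(x)\ge\Psi_j(x)\quad\text{for all }0\le j\le n.
\]
In this case $\Psi_n(x)\ge0$, so all its terms are finite. The next result is the
main step of the proof.

\begin{proposition}\label{prop:branch}
Let $\mu\in\cM_{\rm E}^+$, $0<\alpha<\chi(\mu)$, and $\rho>0$. There is an
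iterate $g=f^N$ such that for every sufficiently small $r>0$ there is a Borel
function $\psi\in L^1(\mu)$ with $\int\psi\,d\mu>N\alpha$ and the following
property. If $n$ is a record time for $x\in\Lambda$, then $g^n$ has an
$e^{-\Psi_n(x)}$-Lipschitz inverse branch $\zeta$ at $x$ of radius $r$, and
\begin{equation}\label{shadow}
d_{nN}(\zeta(y),x)\le\rho/2\quad\text{for all }y\in B(g^n(x),r).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:int} we can choose $N$ such that $g=f^N$ and $a(x)=m(dg(x))$
satisfy $\int\log(a/8)\,d\mu>N\alpha$. With $c$ from Lemma~\ref{lem:ift}, define
\[
\psi=\log\min\left\{\frac a8,\ \frac{c\,a^{1+1/\varepsilon}}{r}\right\}.
\]
This function is integrable because $\log a$ is, and it increases to $\log(a/8)$
as $r$ decreases to $0$. Hence $\int\psi\,d\mu>N\alpha$ for small $r$. We also
take $r$ so small that $d_N(x,y)\le\rho/2$ whenever $x\in\Lambda$ and
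$d(x,y)<r$. By Lemma~\ref{lem:ift}(b), whenever $\psi(x)$ is finite,
\begin{equation}\label{key}
\xi_x\text{ is defined on }B\big(g(x),re^{\psi(x)}\big)
\text{ and is }e^{-\psi(x)}\text{-Lipschitz.}
\end{equation}

Let $n$ be a record time for $x$. For $0\le j\le n$ put $x_j=g^j(x)$ and
$r_j=re^{\Psi_j(x)-\Psi_n(x)}$. Then $r_j\le r=r_n$, and therefore
\[
r_{j+1}=r_je^{\psi(x_j)}\le re^{\psi(x_j)}\quad\text{for }0\le j<n.
\]
By~\eqref{key}, the branch $\xi_{x_j}$ is defined on $B(x_{j+1},r_{j+1})$ and
maps this ball into $B(x_j,r_j)$. So
$\zeta=\xi_{x_0}\circ\dots\circ\xi_{x_{n-1}}$ is defined on $B(x_n,r)$ and is
$e^{-\Psi_n(x)}$-Lipschitz. Finally, $g^j\circ\zeta$ takes values in
$B(x_j,r_j)\subset B(x_j,r)$, which gives~\eqref{shadow}.
\end{proof}

\section{Topological pressure and expanding periodic points}\label{sec:4}

For $\varphi\in C(\Lambda,\bR)$ let
$\alpha(\varphi)=P_{\rm top}(\varphi)-\sup_{\nu\in\cM}\int\varphi\,d\nu$.
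Following~\cite{GW}, we write $\varphi\in C^f(\Lambda,\bR)$ if
$\alpha(\varphi)>0$ and there are a number
$\delta(\varphi)\in(0,\alpha(\varphi))$ and measures $\mu_k\in\cM_{\rm E}^+$ with
\begin{equation}\label{class}
\chi(\mu_k)>\delta(\varphi)\text{ for all }k
\quad\text{and}\quad
\lim_{k\to\infty}\Big(h_{\mu_k}(f)+\int\varphi\,d\mu_k\Big)=P_{\rm top}(\varphi).
\end{equation}
We prove two inequalities, both valid for every continuous potential. The first
is the usual expansivity argument.

\begin{proposition}\label{prop:upper}
For all $\varphi\in C(\Lambda,\bR)$, $\alpha>0$, and $\ell\in\bN$ we have
$P_{\rm EP}(\varphi,\alpha,\ell)\le P_{\rm top}(\varphi)$.
\end{proposition}

\begin{proof}
Choose $N$ with $e^{N\alpha}\ge4\ell$, and let $c$ be given by
Lemma~\ref{lem:ift} for $g=f^N$. Suppose that $x,y\in\EFix(f^n,\alpha,\ell)$ and
$d_n(x,y)\le c$. By periodicity the two orbits stay within distance $c$ forever.
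Since $m(dg)\ge4$ on the orbit of $x$, Lemma~\ref{lem:ift}(a) gives
$2^jd(x,y)\le d(g^j(x),g^j(y))\le c$ for all $j$, so $x=y$. Thus
$\EFix(f^n,\alpha,\ell)$ is $(n,\rho)$-separated for all $n$ and all $\rho\le c$,
and the claim follows from the definition of $P_{\rm top}(\varphi)$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\varphi\in C(\Lambda,\bR)$, $\mu\in\cM_{\rm E}^+$, and $0<\alpha<\chi(\mu)$,
then
\[
\lim_{\ell\to\infty}P_{\rm EP}(\varphi,\alpha,\ell)\ge
h_\mu(f)+\int\varphi\,d\mu.
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$. Choose $\rho>0$ so small that~\eqref{bk} holds almost everywhere,
that all points within distance $\rho$ of $\Lambda$ lie in $U$, and that
$|\varphi(x)-\varphi(y)|\le\eta$ for $x,y\in\Lambda$ with $d(x,y)\le\rho$. Take
$g=f^N$, $r$, and $\psi$ from Proposition~\ref{prop:branch}, with $r$ so small
that closed balls of radius $r$ centered in $\Lambda$ are compact. Cover
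$\Lambda$ by finitely many balls $V=B(p,r/4)$ with $p\in\Lambda$.

\smallskip\noindent\emph{Step 1: Many separated segments return to one ball at a
record time.}
For a ball $V$ of the cover, let $R_n(V)$ be the set of $x\in\Lambda$ such that
$n$ is a record time for $x$, both $x$ and $g^n(x)$ lie in $V$, and, with $T=nN$,
\begin{equation}\label{good}
\Psi_n(x)\ge T\alpha,\quad
S_T\varphi(x)\ge T\Big(\int\varphi\,d\mu-\eta\Big),\quad
\mu(B_T(x,\rho))\le e^{-T(h_\mu(f)-\eta)}.
\end{equation}
By the Birkhoff theorem for $g$, the limit of $\Psi_n/n$ exists almost
everywhere, is $g$-invariant, and has integral greater than $N\alpha$. It
therefore exceeds $N\alpha$ on a set of positive measure (we do not need $\mu$ to
be ergodic for $g$). The other two inequalities in~\eqref{good} hold for almost
every $x$ and all large $n$, by the Birkhoff theorem for $f$ and by~\eqref{bk}.
Discarding a null set, we obtain a set $Z$ with $\mu(Z)>0$ and $g(Z)\subset Z$,
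each point of which satisfies~\eqref{good} for all large $n$.

Let $x\in Z$. As $\Psi_n(x)\to\infty$, the point $x$ has infinitely many record
times, and some ball $V$ of the cover contains $g^n(x)$ for infinitely many of
these times $n$. Let $j$ be the first such time. For each later one $n$, the
number $n-j$ is a record time for $g^j(x)$, because
$\Psi_i(g^j(x))=\Psi_{i+j}(x)-\Psi_j(x)$. Since $g^j(x)\in Z$, it follows that
$g^j(x)$ belongs to infinitely many of the sets $R_n(V)$. Thus
\[
Z\subset\bigcup_V\bigcup_{j\ge1}g^{-j}\Big(\limsup_{n\to\infty}R_n(V)\Big).
\]
So $\mu(\limsup_nR_n(V))>0$ for some $V=B(p,r/4)$, and
$\sum_n\mu(R_n(V))=\infty$ by the Borel--Cantelli lemma. We can therefore fix $n$
such that $T=nN$ satisfies
\[
\mu(R_n(V))\ge e^{-T\eta}\quad\text{and}\quad e^{-T\alpha}\le1/4.
\]
Let $E$ be a maximal $(T,\rho)$-separated subset of $R_n(V)$. The sets
$B_T(x,\rho)$, $x\in E$, cover $R_n(V)$, so the last inequality in~\eqref{good}
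yields
\begin{equation}\label{count}
\card E\ge e^{T(h_\mu(f)-2\eta)}.
\end{equation}

\smallskip\noindent\emph{Step 2: Every word in $E$ gives a periodic point.}
Let $D=\{y\in M\colon d(y,p)\le r/2\}$. For $x\in E$ let $\zeta_x$ be the inverse
branch of $f^T=g^n$ at $x$ given by Proposition~\ref{prop:branch}. It is
$e^{-T\alpha}$-Lipschitz by~\eqref{good}. Since $x$ and $f^T(x)$ lie in $V$, its
domain $B(f^T(x),r)$ contains $D$, and its image lies in $B(x,r/4)\subset D$.

Hence, for every $k\ge1$ and every word $(x_0,\dots,x_{k-1})\in E^k$, the
contraction $\zeta_{x_0}\circ\dots\circ\zeta_{x_{k-1}}$ of the compact set $D$
has a fixed point $z$. We have $f^{kT}(z)=z$ and
$f^{iT}(z)\in\zeta_{x_i}(D)$ for $0\le i<k$. Consequently
\begin{equation}\label{orbit}
d_T(f^{iT}(z),x_i)\le\rho/2\quad\text{and}\quad
m\big(df^T(f^{iT}(z))\big)\ge e^{T\alpha}\qquad(0\le i<k).
\end{equation}
The first inequality in~\eqref{orbit} has three consequences. Different words of
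length $k$ give different points, because $E$ is $(T,\rho)$-separated. The orbit
of $z$ lies in $U$, and so in $\Lambda$ by~\eqref{locmax}. Finally,
by~\eqref{good} and the choice of $\rho$,
\begin{equation}\label{weight}
S_{kT}\varphi(z)\ge kT\Big(\int\varphi\,d\mu-2\eta\Big).
\end{equation}

\smallskip\noindent\emph{Step 3: The expansion is uniform in $k$.}
Given $i\ge0$ and $j\ge1$, choose integers $0\le s,t<T$ such that $i-s$ and
$i+j+t$ are multiples of $T$. By~\eqref{orbit} and periodicity, the map
\[
A=df^{s+j+t}(f^{i-s}(z))
=df^t(f^{i+j}(z))\circ df^j(f^i(z))\circ df^s(f^{i-s}(z))
\]
satisfies $\lVert A^{-1}\rVert\le e^{-(s+j+t)\alpha}\le e^{-j\alpha}$. The two
outer factors have norm at most $L^T$, so solving for the inverse of the middle
factor gives $\lVert df^j(f^i(z))^{-1}\rVert\le L^{2T}e^{-j\alpha}$. Thus
$z\in\EFix(f^{kT},\alpha,\ell)$ for $\ell=\lceil L^{2T}\rceil$, and this $\ell$
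does not depend on $k$.

Now~\eqref{count} and~\eqref{weight} show that, for every $k\ge1$,
\[
\frac1{kT}\log\sum_{z\in\EFix(f^{kT},\alpha,\ell)}\exp S_{kT}\varphi(z)
\ge h_\mu(f)+\int\varphi\,d\mu-4\eta.
\]
Hence $P_{\rm EP}(\varphi,\alpha,\ell)$ is at least the right-hand side. As
$P_{\rm EP}$ is non-decreasing in $\ell$ and $\eta$ is arbitrary, the proposition
follows.
\end{proof}

The two propositions combine to give the main result.

\begin{theorem}[Gelfert and Wolf~{\cite[Theorem~1]{GW}}]\label{main}
Suppose that $\Lambda$ is a compact locally maximal invariant set of a
$C^{1+\varepsilon}$ map $f\colon M\to M$. If $\varphi\in C^f(\Lambda,\bR)$ and
$0<\alpha\le\delta(\varphi)$, then
\[
P_{\rm top}(\varphi)=\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac1n\log
\sum_{x\in\EFix(f^n,\alpha,\ell)}\exp S_n\varphi(x).
\]
\end{theorem}

\begin{proof}
The measures $\mu_k$ in~\eqref{class} satisfy $\chi(\mu_k)>\alpha$. By
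Propositions~\ref{prop:lower} and~\ref{prop:upper},
\[
h_{\mu_k}(f)+\int\varphi\,d\mu_k\le
\lim_{\ell\to\infty}P_{\rm EP}(\varphi,\alpha,\ell)\le P_{\rm top}(\varphi).
\]
Let $k\to\infty$.
\end{proof}

\begin{remark}{\rm
(i) The proof uses only~\eqref{class}. Neither the condition $\alpha(\varphi)>0$
nor positivity of any entropy is needed.\\
(ii) H\"older continuity of $df$ enters only through the radii in
Lemma~\ref{lem:ift}. If $f$ is merely $C^1$ and has no critical point in
$\Lambda$, then uniform continuity gives that lemma with radii independent of
$x$, and the same proof applies with $\psi=\log(a/8)$.
}\end{remark}

\end{document}
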